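\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lp}{{\mathbb H}}
\newcommand{\chat}{{\widehat{\mathbb C}}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\la}{\lambda}
\newcommand{\las}{{\lambda^*}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the structure theorem for shell components}
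\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shell component is a region of parameters, in a slice of transcendental maps of finite type, where a free asymptotic value converges to an attracting cycle of its own. Fagella and Keen showed that a simply connected shell component has a locally connected boundary and a unique virtual center. We give a short proof. One explicit deformation parametrizes the whole component by a half plane, and one application of the identity theorem extends the parametrization to every boundary point, infinity included. Their theorem also asserts that no internal ray has both ends at a finite virtual center. We supply the missing proof of this assertion, and obtain with it their conjecture that the boundary contains no other virtual cycle parameter.
\end{abstract}

\section{Introduction}

We consider holomorphic families $\{f_\la\}_{\la\in\Lambda}$ of transcendental entire or meromorphic maps with finitely many singular values. The parameter runs over the plane minus a discrete set of {\em parameter singularities}. Persistent cycles occupy all the singular values but one, and we follow an asymptotic value $v_\la$. These are the {\em dynamically natural families} of Fagella and Keen \cite{FK}. A {\em shell component} $\Omega$ is a component of the set of parameters for which $v_\la$ converges to an attracting cycle with nonconstant multiplier $\rho(\la)$. The models are the hyperbolic components of the exponential and tangent families \cite{EL,KK}.

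We keep the lettering of \cite{FK}. The first statement describes the dynamical plane. It is independent of the others, and we include it because its proof takes only a few lines and shows that a hypothesis made in \cite{FK} for part (d) can be dropped.

\begin{thmA}
Let the basin $\cala$ of an attracting cycle of a transcendental map $f$ contain no critical point and exactly one asymptotic value $v$. Number the components $A_j$, $j\in\Z/p$, of the immediate basin so that $f(A_j)\subset A_{j+1}$ and $v\in A_1$. Then
{\rm (a)} all components of $\cala$ are simply connected;
{\rm (b)} no $A_j$ contains a preimage of $v$;
{\rm (c)} $A_0$ is unbounded and covers $A_1\setminus\{v\}$ with infinite degree, while $f$ is univalent on the other $A_j$;
{\rm (d)} the immediate basin contains exactly one tract over $v$.
\end{thmA}

The multiplier does not vanish in a shell component, so the center has to be sought on the boundary. Boundaries are always taken in $\chat$.

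\begin{definition}[Distinguished parameters]
A point $\las\in\partial\Omega$ is a {\em virtual center} of $\Omega$ if $\rho(\la_n)\to0$ for some sequence $\la_n\to\las$ in $\Omega$. A point $\la\in\Lambda$ is a {\em virtual cycle parameter} if $v_\la$ is a prepole of $f_\la$.
\end{definition}

\begin{thmC}
If a virtual center $\las$ of a shell component of period $p$ lies in $\Lambda$, then $f_\las^k(v_\las)=\infty$ for some $1\le k<p$. In particular $\las$ is a virtual cycle parameter.
\end{thmC}

The main theorem is the following. An {\em internal ray} is a component of the preimage under $\rho$ of a radius of the punctured unit disk.

\begin{thmD}
Let $\Omega$ be a simply connected shell component of period $p$ in a dynamically natural family.
\begin{enumerate}[\rm (a)]
\item $\partial\Omega$ is a continuous closed curve, and so is locally connected.
\item $\Omega$ has exactly one virtual center $\las$.
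\item If $p=1$ or the maps are entire, then $\las\notin\Lambda$. Thus, unless $\las$ is a parameter singularity, $\las=\infty$ and $\Omega$ is unbounded.
\item Every internal ray has one end at $\las$ and the other at a point of $\partial\Omega$. If $\las\in\Lambda$, the two ends are different.
\end{enumerate}
\end{thmD}

In \cite{FK} virtual centers lie in $\Lambda\cup\{\infty\}$ by definition, and the proviso in (c) is absent. The two formulations agree whenever $\las$ is not a parameter singularity, for instance when $\Lambda=\C$. Section~\ref{sec:example} shows that this exception does occur, so the proviso cannot be removed. See \cite{CJK1} for a related example.

The proof in \cite{FK} builds local inverses of $\rho$ by surgery and uniformizes $\Omega$ by covering theory. It then lands curves using the discreteness of neutral parameters, and concludes with the theorems of Lindel\"of and Carath\'eodory. The point at infinity of the half plane needs separate care, because the multiplier need not converge there. For exponential maps, Rempe and Schleicher \cite[Section 2]{RS} treat finite points by cluster sets and infinity by a second argument.

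We keep three ideas from these papers: deforming the multiplier, an expansion estimate of Eremenko--Lyubich and Rippon--Stallard \cite{EL,RiS}, and the connectedness of cluster sets. The rest is replaced by two uses of the identity theorem. The first shows that a single deformation is already the Riemann map of $\Omega$. The second, on the curve of periodic points, handles all boundary points and all periods together. This takes about two pages, in Section~\ref{sec:shell}, and proves Theorem C and all of Theorem D except its last sentence.

That sentence is stated in \cite[Corollary 6.18]{FK} without an argument, and it does not follow from the continuity of the Riemann map. Its proof is longer than the rest and has no counterpart in \cite{FK}. It gives a stronger result.

\begin{thmE}
In a simply connected shell component, no internal ray lands at a virtual cycle parameter as $|\rho|\to1$. Hence the only point of $\partial\Omega$ that can be a virtual cycle parameter is the virtual center.
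\end{thmE}

The second assertion is \cite[Conjecture 6.17]{FK}. It is quoted as a theorem of \cite{FK} in \cite{CK,CJK2}, but we know of no earlier proof. Astorg, Benini and Fagella \cite{ABF} proved that a virtual cycle parameter is the virtual center of {\em some} component, and we borrow from them the description of an escaping cycle. They also renormalize near virtual cycles in \cite{ABF2}, with a tangent-like model. Theorem E is a local relative of the theorem that internal rays of exponential components do not land at infinity \cite{Sch,RS}. Our last step imitates the barrier of attracting cycles of periods one and two used in \cite{RS}.

Section~\ref{sec:prelim} lists the classical facts we use. Section~\ref{sec:dyn} treats the dynamical plane, and Section~\ref{sec:slices} recalls the slices. Theorems C and D are proved in Section~\ref{sec:shell}, Theorem E in Section~\ref{sec:rays}, and Section~\ref{sec:example} contains the example. No result of \cite{FK} is used.

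\section{Preliminaries and notation}\label{sec:prelim}

We write $\D$ for the unit disk, $\lp$ for the left half plane, $B(a,r)$ for a round disk, and $S(f)$ for the set of finite singular values of $f$. A point $z\in\C$ is a {\em prepole of order $k$} if $f^k(z)=\infty$. For (F1) and (F2) see \cite{Ber,BE,Mil}.

\begin{enumerate}[(F1)]
\item A transcendental map $f$ is a covering over $\C\setminus S(f)$. Suppose $S(f)$ is finite and $f\to b\in\chat$ along a curve to infinity. For each small disk $B$ about $b$, the tail of the curve lies in a {\em tract}, that is, a component of $f^{-1}(B)$ which is a universal cover of $B\setminus\{b\}$. This tract shrinks to $\infty$ as $B$ shrinks to $b$.
\item Every attracting cycle attracts a singular value, and so does every cycle of attracting petals of a parabolic cycle. There are infinitely many repelling cycles.
\item The cluster set in $\chat$ of a continuous map, at an end of an interval or at a boundary point of $\lp$, is compact and connected. If it is countable, it is a point.
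\end{enumerate}

Section~\ref{sec:rays} also uses Koebe's theorems \cite{Pom} and two further results. By the $\la$-lemma \cite{MSS}, a holomorphic motion of a dense subset of $\chat$ extends to a continuous family of homeomorphisms of $\chat$. By Remmert's theorem \cite{Chi}, the image of an analytic set under a proper holomorphic map is analytic.

\section{Dynamical plane. Expansion and proof of Theorem A}\label{sec:dyn}

The following estimate is essentially \cite[Lemma 2.2]{RiS}. We include the proof.

\begin{lemma}[Expansion near infinity]\label{expansion}
Let $f$ be transcendental and $g=f^p$. Suppose that $|f^j(s)|<R$ for all $s\in S(f)$ and $0\le j<p$, and that $|c|,|g(c)|<R$ for some $c$. Then
\[
|g'(z)|\ge\frac{|g(z)|}{4|z|}\log\frac{|g(z)|}{R}\qquad\text{whenever } R<|z|,|g(z)|<\infty .
\]
\end{lemma}

\begin{proof}
By (F1), $g$ is a covering over $V=\{R<|z|<\infty\}$. So the component $W$ of $g^{-1}(V)$ containing $z$ is conformally a disk or a punctured disk. In the second case $g\to\infty$ at the puncture. The puncture is then neither $c$ nor $\infty$, since $f$ takes values close to $f(c)$ in every neighborhood of $\infty$. In both cases $W$ lies in a simply connected subdomain of $\C\setminus\{c\}$. By Koebe's one-quarter theorem its hyperbolic density at $z$ is at least $1/(2|z-c|)\ge1/(4|z|)$. Since $g:W\to V$ is a local isometry, this density equals $|g'(z)|/\big(|g(z)|\log(|g(z)|/R)\big)$.
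\end{proof}

\begin{proof}[Proof of Theorem A]
The only singular value in $\cala$ is $v$. Let $U\subset\cala$ be a simply connected domain and $U'$ a component of $f^{-1}(U)$. Then $f$ is a covering over $U\setminus\{v\}$, and a finite degree greater than one would give a critical point in $U'$. So either $f:U'\to U$ is conformal, or $v\in U$ and $f:U'\to U\setminus\{v\}$ is a universal covering. In either case $U'$ is simply connected. Pulling back a forward invariant union of small disks about the cycle exhibits each component of $\cala$ as an increasing union of simply connected domains. This proves (a).

Now take $U=A_{j+1}$. For $j\ne0$ the map $f:A_j\to A_{j+1}$ is conformal. For $j=0$ it is not, because an automorphism of a hyperbolic domain has no attracting fixed point. So $f:A_0\to A_1\setminus\{v\}$ is a universal covering, which gives (b) and (c). Under this covering a small punctured disk about $v$ has connected preimage, which gives (d).
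\end{proof}

\section{Parameter space: the slices}\label{sec:slices}

The map $(\la,z)\mapsto f_\la(z)$ is holomorphic from $\Lambda\times\C$ to $\chat$, and each $f_\la$ is transcendental. We use the following parts of the definition of a dynamically natural family \cite[Definition 4.5]{FK}.

\begin{enumerate}[(N1)]
\item $\Lambda$ is the complement of a closed discrete subset of $\C$.
\item $S(f_\la)$ consists of $N$ distinct points, holomorphic in $\la$. One of them, $v_\la$, is an asymptotic value, is not a critical value, and is a nonconstant affine function of $\la$.
\item There are $N-1$ attracting or parabolic cycles that persist throughout $\Lambda$ with constant periods and multipliers. We call them {\em marked}.
\item Suppose $v_{\la_1}$ is the only singular value in the basin $\cala$ of an unmarked attracting cycle. Let $\mu_w$, $w\in\lp$, be a holomorphic family of $f_{\la_1}$-invariant Beltrami coefficients that vanish outside $\cala$. Then the normalized integrating maps $\phi_w$ conjugate $f_{\la_1}$ to members $f_{\la(w)}$ of the family.
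\end{enumerate}
As in the proof of \cite[Theorem 6.4]{FK}, the normalization is understood to be such that $\phi_w$ is holomorphic in $w$, is the identity when $\mu_w=0$, and sends $v_{\la_1}$ to $v_{\la(w)}$.

Fix a shell component $\Omega$ of period $p$. For $\la\in\Omega$, {\em the cycle} means the one that attracts $v_\la$. By (F2) the other singular values are attracted by the marked cycles. So the basin of the cycle contains no singular value except $v_\la$, and no critical point. In particular $\rho\ne0$ on $\Omega$.

\begin{lemma}[Singular prepoles on the boundary]\label{marked}
Let $\las\in\partial\Omega\cap\Lambda$, and suppose some point of $S(f_\las)$ is a prepole. Then this point is $v_\las$, and the other singular values are attracted by marked cycles. Moreover the cycle cannot converge to a marked cycle as $\la\to\las$ in $\Omega$.
\end{lemma}

\begin{proof}
Only $N-1$ singular values remain for the $N-1$ marked cycles of $f_\las$. By (F2), each of them is attracted by a marked cycle, and each marked parabolic cycle has just one cycle of petals. Suppose the multiplier of such a cycle is a primitive $q$th root of unity. In a coordinate centered at one of its points, a suitable iterate of $f_\la^p$ then has the form $z+c(\la)z^{q+1}+\cdots$ with $c(\las)\ne0$. Hence the petals persist for $\la$ near $\las$, and no other fixed point of $f^p_\la$ tends to that point. Attracting cycles are stable in the same way. So these $N-1$ singular values are still attracted by marked cycles for nearby $\la\in\Omega$, and none of them is $v_\la$.
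\end{proof}

\section{Shell components. Proof of Theorems C and D}\label{sec:shell}

\begin{proposition}[Parametrization]\label{param}
If $\Omega$ is simply connected, there is a conformal isomorphism $\varphi:\lp\to\Omega$ with $\rho(\varphi(w))=e^w$.
\end{proposition}

\begin{proof}
Let $L:\Omega\to\lp$ be a branch of $\log\rho$. Fix $\la_1\in\Omega$ and put $w_1=L(\la_1)$. On the basin of the cycle of $f_{\la_1}$, let $\Phi$ be the Koenigs function, so that $\Phi\circ f_{\la_1}=e^{w_1/p}\Phi$. For $w\in\lp$ we use the standard spiral stretch (see \cite{BF})
\[
k_w(\zeta)=\zeta|\zeta|^{(w-w_1)/\re w_1},\qquad\text{with Beltrami coefficient}\quad \frac{w-w_1}{w+\overline{w_1}}\cdot\frac{\zeta}{\bar\zeta}.
\]
It is quasiconformal and satisfies $k_w(e^{w_1}\zeta)=e^wk_w(\zeta)$. Its Beltrami form is invariant under all linear maps. Pull this form back by $\Phi$, extend it by zero, and apply (N4). We obtain conjugacies $\phi_w$ from $f_{\la_1}$ to maps $f_{\varphi(w)}$. Since $v_{\varphi(w)}=\phi_w(v_{\la_1})$ and $v$ is affine, $\varphi$ is holomorphic and $\varphi(w_1)=\la_1$.

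The conformal coordinate $k_w\circ\Phi\circ\phi_w^{-1}$ shows that $v_{\varphi(w)}$ is attracted by a cycle of multiplier $e^w$. By connectedness $\varphi(\lp)\subset\Omega$ and $L\circ\varphi=\mathrm{id}$. Then $\varphi\circ L=\mathrm{id}$ on the open set $\varphi(\lp)$, and by the identity theorem on all of $\Omega$.
\end{proof}

\subsection{Virtual centers}

In this subsection $\Omega$ need not be simply connected.

\begin{proposition}[The cycle stays bounded]\label{bounded}
Let $\las\in\partial\Omega\cap\Lambda$. If $v_\las$ is not a prepole of order less than $p$, then the cycle stays bounded as $\la\to\las$ in $\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{marked}, no singular value of $f_\las$ is a prepole of order less than $p$. Choose $c$ not a prepole of $f_\las$. Then Lemma~\ref{expansion} applies with one $R$ to all $f_\la$ with $\la$ near $\las$. A point $a$ of the cycle with $|a|>R$ satisfies $1>|\rho|\ge\frac14\log(|a|/R)$, so $|a|<e^4R$.
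\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\la_n\to\las$ with $\rho(\la_n)\to0$. If the conclusion fails, the cycles stay bounded, and a subsequence converges to a superattracting cycle of $f_\las$. By Hurwitz's theorem, for large $n$ in this subsequence the basin of the cycle of $f_{\la_n}$ contains a critical point. This is impossible.
\end{proof}

\subsection{The boundary}

\begin{theorem}[Continuous extension]\label{extension}
The map $\varphi$ of Proposition~\ref{param} extends continuously to the closure of $\lp$ in $\chat$.
\end{theorem}

\begin{proof}
Consider the analytic curve $X=\{(\la,z):f_\la^p(z)=z\}$ and the function $m(\la,z)=(f_\la^p)'(z)$ on it. Following one point of the cycle gives an injective holomorphic map
\[
x:\lp\to X,\qquad x(w)=(\varphi(w),a(w)),\qquad m(x(w))=e^w .
\]
Call a point of $X$ {\em exceptional} if it is singular, or is an isolated zero of $m\,dm$ on the smooth part. Let $E$ consist of $\chat\setminus\Lambda$, the first coordinates of the exceptional points, and the virtual cycle parameters.

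The set $E$ is countable. This is clear for its first two parts. For the third, suppose the parameters where $v_\la$ is a prepole of order less than $k$ form a countable closed subset of $\Lambda$. Its complement is connected. There $f_\la^k(v_\la)$ is meromorphic, and it is finite on $\Omega$, so its poles are discrete. Induction on $k$ gives the claim.

Let $w_0\in i\R\cup\{\infty\}$. We show that the cluster set of $\varphi$ at $w_0$ is a point. By (F3) this holds if it lies in $E$. Otherwise $\varphi(w_n)\to\las\in\partial\Omega\setminus E$ for some sequence $w_n\to w_0$. By Proposition~\ref{bounded} we may assume that $x(w_n)\to x_0\in X$, and $x_0$ is not exceptional. Since $m\circ x=\exp$, the function $m$ is not constant near $x_0$. Hence $m(x_0)\ne0$, and $m$ is a local coordinate at $x_0$. Let $\sigma:D\to X$ be its local inverse, on a round disk $D$ centered at $m(x_0)$ with $0\notin D$.

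For large $n$, let $\ell_n$ be the branch of the logarithm on $D$ with $\ell_n(e^{w_n})=w_n$. Then $x\circ\ell_n=\sigma$ near $e^{w_n}$. By the identity theorem,
\[
x\circ\ell_n=\sigma\quad\text{on the convex set } D\cap\D .
\]
Since $x$ is injective, all the $\ell_n$ are the same branch $\ell$. So $w_0=\ell(m(x_0))$ is finite, and $x=\sigma\circ\exp$ near $w_0$. Thus $\varphi$ continues analytically through $w_0$, and the cluster set is again a point.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Theorem~\ref{extension}, $\partial\Omega=\varphi(i\R\cup\{\infty\})$ is a continuous image of a circle, which gives (a). If $\rho(\la_n)\to0$, then $\varphi^{-1}(\la_n)\to\infty$ and $\la_n\to\varphi(\infty)$. Such sequences exist, so $\las=\varphi(\infty)$ is the only virtual center. This is (b), and (c) follows from Theorem C. The internal rays are the curves $t\mapsto\varphi(t+i\theta)$, $t<0$, and their ends are $\varphi(\infty)$ and $\varphi(i\theta)$. If $\las\in\Lambda$, then $\las$ is a virtual cycle parameter by Theorem C, whereas $\varphi(i\theta)$ is not, by Theorem E. This proves (d).
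\end{proof}

\section{Internal rays. Proof of Theorem E}\label{sec:rays}

Since $\partial\Omega=\varphi(i\R)\cup\{\varphi(\infty)\}$, only the first assertion needs proof. Suppose that $w_0\in i\R$ and that $\varphi(w_0)$ is a virtual cycle parameter. For $t\le0$, write $f_t$ and $v_t$ for the map and the free asymptotic value at $\varphi(w_0+t)$. For $t<0$, let $a_j(t)$, $j\in\Z/p$, be the cycle. Its multiplier is $\rho_t=e^{w_0+t}$. Unless stated otherwise, limits are taken as $t\to0^-$, and $t$ is as close to $0$ as needed.

We will see that the first return map near $v_t$ looks like an exponential map whose parameter spirals out to infinity. On its way this parameter must produce a strongly attracting cycle, which contradicts $|\rho_t|\to1$.

\subsection{The limit of the cycle}

The first lemma is a variant of \cite[Theorem 2.6]{ABF}, with no assumption on the preimages of the singular values.

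\begin{lemma}[Local triviality]\label{natural}
There are continuous families $h_t,\psi_t$ of homeomorphisms of $\chat$ fixing $\infty$, with $h_0=\psi_0=\mathrm{id}$ and $f_t\circ\psi_t=h_t\circ f_0$. Moreover $h_t$ sends each point of $S(f_0)$ to its continuation in $S(f_t)$, and is a translation near that point.
\end{lemma}

\begin{proof}
We work over a small disk of parameters $\la$ about $\la_0=\varphi(w_0)$. Put $h_\la(z)=z+\sum_s(s(\la)-s(\la_0))\beta_s(z)$. Here $s$ runs over the singular values, and the $\beta_s$ are smooth functions with disjoint compact supports, with $\beta_s=1$ near $s(\la_0)$. Let $U=\C\setminus f_0^{-1}(S(f_0)\cup\{\infty\})$, a dense domain. Fix $z_0\in U$, and let $z_0(\la)$ be the holomorphic solution of $f_\la(z)=h_\la(f_0(z_0))$ through $z_0$.

For a path $\gamma$ in $U$ from $z_0$, lift $h_\la\circ f_0\circ\gamma$ under $f_\la$, starting at $z_0(\la)$. By the implicit function theorem the endpoint $e_\gamma(\la)$ is holomorphic in $\la$, and $e_\gamma(\la_0)=\gamma(1)$. The set where two such functions agree is closed. It is also open, because if they agree somewhere they are simple roots of the same equation. Hence $\psi_\la(\gamma(1))=e_\gamma(\la)$ and $\psi_\la(\infty)=\infty$ define a holomorphic motion of $U\cup\{\infty\}$. The $\la$-lemma extends it to $\chat$, and $f_\la\circ\psi_\la=h_\la\circ f_0$ by continuity.
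\end{proof}

\begin{lemma}[Virtual cycle; compare \cite{ABF}]\label{blocks}
Each $a_j(t)$ has a limit $a_j^*\in\chat$. In cyclic order, these limits form one or more blocks
\[
v_0,\ f_0(v_0),\ \dots,\ f_0^k(v_0)=\infty,\ \dots,\ \infty .
\]
\end{lemma}

\begin{proof}
A finite cluster point of $a_j(t)$ is a prepole of $f_0$ or a fixed point of $f_0^p$. So the limits exist by (F3). They are not all infinite, since Lemma~\ref{expansion} for the first iterate would then give $|\rho_t|\ge\prod_j\frac14\log(|a_j(t)|/R)\to\infty$.

Suppose they are all finite. They form an indifferent cycle of $f_0$, which is not marked, by Lemma~\ref{marked}. Let $P\subset\C$ be the union of the marked cycles, two repelling cycles, and the finite points of the singular orbits. By Lemma~\ref{marked}, $P$ is compact and countable, and it misses the limit cycle. The domain $f_0^{-1}(\C\setminus P)$ covers $\C\setminus P$ and is contained in it. The inclusion is strict by Picard's theorem. By the Schwarz--Pick lemma the limit cycle is repelling, a contradiction.

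If $a_j^*$ is finite, then $a_{j+1}^*=f_0(a_j^*)$. So every finite limit is a prepole. If $a_j^*=\infty$, then $\psi_t^{-1}(a_j(t))$ is a curve to infinity along which $f_0\to a^*_{j+1}$. So $a_{j+1}^*$ is an asymptotic value, and by Lemma~\ref{marked} it is $v_0$ or $\infty$.
\end{proof}

\subsection{The first return map}

Let $b_i(t)$, $i\in\Z/M$, be the points of the cycle that tend to $v_0$, in cyclic order. Then $b_{i+1}=f_t^{n_i}(b_i)$, where $n_i$ is the length of the $i$th block.

\begin{lemma}[Tracts of the return map]\label{tracts}
There are a half plane $H=\{\re\eta<-C\}$ and continuous families of univalent maps $\chi_{i,t}:H\to\C$, $t_0\le t\le0$, such that
\[
f_t^{n_i}(\chi_{i,t}(\eta))=v_t+e^\eta .
\]
For $t<0$ we have $b_i=\chi_{i,t}(\xi_i)$, where $\re\xi_i(t)\to-\infty$. Any two of these families either coincide, together with their return times, or have disjoint images for every $t$.
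\end{lemma}

\begin{proof}
Let $b_{i+1}=a_j$. The curve $\psi_t^{-1}(a_{j-1}(t))$ ends in a tract of $f_0$ over $v_0$. So $b_{i+1}\ne v_t$, and we can write $b_{i+1}=v_t+e^{\xi_i}$ with $\xi_i$ continuous.

We pull back $\chi_t^0(\eta)=v_t+e^\eta$ along the block, shrinking $H$ and $[t_0,0]$ at each step. Suppose $\chi^l$ is defined, $l<n_i$, with $\chi_t^l(\xi_i)=a_{j-l}(t)$ and
\begin{equation}\label{shrink}
\chi_t^l(\eta)\to a^*_{j-l}\quad\text{as } t\to0\text{ and }\re\eta\to-\infty .
\end{equation}
After shrinking, $\chi^l_t$ omits $S(f_t)$. This is clear for $l=0$, and for $l>0$ it holds because $a^*_{j-l}\notin S(f_0)$. So $h_t^{-1}\circ\chi_t^l$ lifts under $f_0$ on the simply connected set $[t_0,0]\times H$. Take the lift that sends $(t,\xi_i(t))$ to the curve $\psi_t^{-1}(a_{j-l-1}(t))$, and compose it with $\psi_t$ to define $\chi_t^{l+1}$. As a disk $B$ shrinks to $a^*_{j-l}$, the component of $f_0^{-1}(B)$ containing the tail of that curve shrinks to $a^*_{j-l-1}$. This is immediate for a finite limit, and is (F1) for an infinite one. Thus \eqref{shrink} holds for $l+1$.

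The first lift uniformizes a tract, so it is injective, and hence so are the later ones. They are holomorphic in $\eta$ because $f_t\circ\chi_t^{l+1}=\chi_t^l$. Put $\chi_i=\chi^{n_i}$.

By \eqref{shrink} we may assume that $n_i$ is the first positive time at which points of $\chi_{i,t}(H)$ enter $v_t+\exp H$. If two images meet, their return times therefore agree. By uniqueness of lifts, the two families then differ by a translation of $\eta$ in $2\pi i\Z$. We absorb such translations into the $\xi_i$.
\end{proof}

We need three forms of Koebe's theorems for a univalent map $\chi:H\to\C$. Let $d=d(\eta)$ be the distance from $\eta$ to $\partial H$.
\begin{enumerate}[(K1)]
\item As $d\to\infty$, the map $u\mapsto(\chi(\eta+u)-\chi(\eta))/\chi'(\eta)$ and its inverse are $u(1+o(1))$, uniformly in $\chi$ and in bounded $u$.
\item For $y\notin\chi(H)$ and $\eta'\in H$,
\[
\left|\frac{\chi'(\eta)}{y-\chi(\eta)}\right|\le\frac4d,\qquad
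\left|\frac{\chi'(\eta)}{\chi(\eta')-\chi(\eta)}-\frac1{\eta'-\eta}\right|\le\frac5d,\qquad
\left|\frac{\chi''(\eta)}{\chi'(\eta)}\right|\le\frac{10}d .
\]
The first is the one-quarter theorem. So is the second when $|\eta'-\eta|\ge d$, and the maximum principle in $\eta'$ extends it to all of $H$. The third is its limit as $\eta'\to\eta$.
\item If $|G'|\le10/d$ on $H$ and $\eta_*\in H$ is fixed, then $G(\eta)-G(\eta_*)=O(\log|\eta|)$ as $\re\eta\to-\infty$. This follows by integrating along the hyperbolic geodesic.
\end{enumerate}

\begin{lemma}[The asymptotic value follows the cycle]\label{shadow}
One of the families, say $\chi_t$ with return time $n$, has the following properties.
\begin{enumerate}[\rm (a)]
\item $v_t=\chi_t(\eta_0)$, where $\eta_0(t)$ is continuous and $\re\eta_0\to-\infty$. Some point of the cycle equals $\chi_t(\xi)$ with $|\xi-\eta_0|\le2$.
\item The point $y_t=f_t^n(v_t)=v_t+e^{\eta_0}$ either stays outside $\chi_t(H)$, or equals $\chi_t(\eta_1)$, where $\eta_1(t)$ is continuous and $\re\eta_1\to-\infty$.
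\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$, and put $r_i=|\chi_{i,t}'(\xi_i)|$ and $\alpha_i=|b_i-v_t|/r_i$. Since $|(f_t^{n_i})'(b_i)|=|b_{i+1}-v_t|/r_i$, we have $\alpha_1\cdots\alpha_M=|\rho_t|<1$. So the products $\alpha_1\cdots\alpha_{i-1}$, $i\ge1$, tend to $0$ with $i$. At an index where they are largest, $\alpha_i\le1$ and $\alpha_i\alpha_{i+1}\le1$.

By (K1), $v_t=\chi_{i,t}(\eta_0)$ with $|\eta_0-\xi_i|\le2\alpha_i$. Then $y_t=v_t+e^{\eta_0}$ satisfies
\[
|y_t-b_{i+1}|=|b_{i+1}-v_t|\,|e^{\eta_0-\xi_i}-1|\le 2e^2\alpha_i\alpha_{i+1}r_{i+1}\le2e^2r_{i+1}.
\]
By (K1) again, $y_t$ is the image under $\chi_{i+1,t}$ of a point at bounded distance from $\xi_{i+1}$.

The index $i$ may depend on $t$. However, the images of different families are open and disjoint, and they move continuously. So $v_t$ stays in the image of a single family. Then $y_t$ is continuous in $t$, and the same is true for it.
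\end{proof}

\subsection{The contradiction}

We drop the index $t$ from $\chi$, $v$ and $y$, and write $F=f_t^n$. Thus $F=v+\exp\circ\chi^{-1}$ on $\chi(H)$. Put
\[
\kappa=F'(v)=e^{\eta_0}/\chi'(\eta_0).
\]
Fix $\eta_*\in H$ with $\chi_0(\eta_*)\ne v_0$. Logarithms and arguments are chosen continuously in $t$.

\medskip\noindent{\bf Step 1.} {\em We have $\kappa\to\infty$ and $|\im\eta_0|/|\eta_0|\to1$.}

By (K1), in the coordinate $z=v+\chi'(\eta_0)u$ the map $F$ becomes $u\mapsto\kappa e^{u+o(1)}$, locally uniformly. By Lemma~\ref{shadow}(a), some point of the cycle has bounded coordinate $u$, and $f_t^{np}$ fixes it with multiplier $\rho_t^n$. So if $\kappa_*$ is a finite cluster value of $\kappa$ and $g(u)=\kappa_*e^u$, there is a point $u$ with
\[
g^p(u)=u,\qquad (g^p)'(u)=g(u)\,g^2(u)\cdots g^p(u)=e^{nw_0}.
\]
These equations define an analytic set of pairs $(\kappa_*,u)\in\C^2$. One of the factors $g^j(u)$ has modulus at most $1$, and $u$ is its image under $g^{p-j}$. So the projection of this set to the $\kappa_*$-plane is proper. The image is analytic and omits $0$, hence is discrete. By (F3), $\kappa$ has a limit in $\chat\setminus\{0\}$.

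Now $\chi_t'(\eta_*)\to\chi_0'(\eta_*)\ne0$. Applying (K2) and (K3) to $\log\chi'$, we get
\[
\log\kappa=\eta_0+O(\log|\eta_0|).
\]
This is unbounded, so the limit of $\kappa$ is $\infty$. Taking real parts gives $\re\eta_0=O(\log|\eta_0|)$, and the claim follows.

\medskip\noindent{\bf Step 2.} {\em We have $y=\chi(\eta_1)$, and $\eta_1-\eta_0$ is real and negative at times $t$ arbitrarily close to $0$.}

In the two cases of Lemma~\ref{shadow}(b), put respectively
\[
G(\eta)=\log\big(y-\chi(\eta)\big)\qquad\text{or}\qquad G(\eta)=\log\frac{y-\chi(\eta)}{\eta_1-\eta}.
\]
Then $G$ is holomorphic on $H$, and $|G'|\le5/d$ by (K2). Also $\im G(\eta_*)$ is bounded, because $y-\chi(\eta_*)$ has a nonzero limit and, in the second case, $\re(\eta_1-\eta_*)<0$. By (K3), $\im G(\eta_0)=O(\log|\eta_0|)$.

Recall that $y-\chi(\eta_0)=e^{\eta_0}$. In the first case we get $\im\eta_0=O(\log|\eta_0|)$, contrary to Step 1. So the second case holds, and
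\[
\arg(\eta_1-\eta_0)=\im\eta_0+O(\log|\eta_0|).
\]
By Step 1 this tends to infinity in modulus. Hence $\eta_1-\eta_0$ crosses the negative real axis at times tending to $0$.

\medskip\noindent{\bf Step 3.} {\em Along these times $\rho_t\to0$.}

Write $\eta_1=\eta_0-s$ with $s>0$, and $r=|\chi'(\eta_0)|$. If $s$ were bounded along a subsequence, so would be $\kappa=(y-v)/\chi'(\eta_0)$, by (K1). Hence $s\to\infty$. On the segment $[\eta_1,\eta_0]$ we have $|\chi''/\chi'|\le10/d(\eta_0)\to0$, so $|\chi'|=re^{o(s)}$ there. In particular
\[
|\chi'(\eta_1)|=re^{o(s)},\qquad |e^{\eta_0}|=|y-v|\le re^{o(s)},\qquad |e^{\eta_1}|\le re^{-s+o(s)}.
\]
Let $U=B(v,re^{-s/2})$. Using (K1), first at $\eta_0$ and then at $\eta_1$, we obtain
\[
U\subset\chi\big(B(\eta_0,2e^{-s/2})\big),\qquad F(U)\subset B\big(y,re^{-s/2+o(s)}\big)\subset\chi\big(B(\eta_1,1)\big).
\]
Therefore $F^2(U)\subset B(v,re^{-s+o(s)})$. So $f_t^{2n}$ maps $U$ into a concentric disk whose relative radius tends to $0$. By the Schwarz lemma it has a fixed point that attracts all of $U$, with multiplier tending to $0$. This point attracts $v$, so it belongs to the cycle, and $|\rho_t|^{2n/p}\to0$.

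\medskip
Since $|\rho_t|=e^t\to1$, Step 3 is a contradiction. This proves Theorem E and completes the proof of Theorem D. \qed

\section{An example}\label{sec:example}

Let $f_\la(z)=\la+e^{z/\la}$ for $\la\in\Lambda=\C\setminus\{0\}$. The only finite singular value is $v_\la=\la$. The substitution $z=\la(1+u)$ conjugates $f_\la$ to $u\mapsto(e/\la)e^u$. So the family contains each exponential map exactly once up to affine conjugacy, and it is dynamically natural with $N=1$.

Its shell components of period at least two are simply connected \cite{EL}. They are bounded, because $f_\la$ has an attracting fixed point when $|\la|>e^2$. By Theorem D(c), their virtual center is the parameter singularity $\la=0$. Thus parts (b) and (c) of Theorem D would fail for this entire family if virtual centers were confined to $\Lambda\cup\{\infty\}$.

\begin{thebibliography}{99}
\small
\bibitem{ABF} M.~Astorg, A.~M.~Benini and N.~Fagella, {\em Bifurcation loci of families of finite type meromorphic maps}, arXiv:2107.02663.
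\bibitem{ABF2} M.~Astorg, A.~M.~Benini and N.~Fagella, {\em A universal model for the bifurcations of asymptotic values}, arXiv:2603.15466.
\bibitem{Ber} W.~Bergweiler, {\em Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.
\bibitem{BE} W.~Bergweiler and A.~Eremenko, {\em On the singularities of the inverse to a meromorphic function of finite order}, Rev. Mat. Iberoamericana 11 (1995), 355--373.
\bibitem{BF} B.~Branner and N.~Fagella, {\em Quasiconformal Surgery in Holomorphic Dynamics}, Cambridge Univ. Press, 2014.
\bibitem{CJK1} T.~Chen, Y.~Jiang and L.~Keen, {\em Slices of parameter space for meromorphic maps with two asymptotic values}, arXiv:1908.06028.
\bibitem{CJK2} T.~Chen, Y.~Jiang and L.~Keen, {\em Transversality at virtual centers}, arXiv:2610.28433.
\bibitem{CK} T.~Chen and L.~Keen, {\em Dynamics of generalized Nevanlinna functions}, arXiv:1805.10974.
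\bibitem{Chi} E.~M.~Chirka, {\em Complex Analytic Sets}, Kluwer, 1989.
\bibitem{EL} A.~Eremenko and M.~Lyubich, {\em Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.
\bibitem{FK} N.~Fagella and L.~Keen, {\em Stable components in the parameter plane of transcendental functions of finite type}, arXiv:1702.06563.
\bibitem{KK} L.~Keen and J.~Kotus, {\em Dynamics of the family $\lambda\tan z$}, Conform. Geom. Dyn. 1 (1997), 28--57.
\bibitem{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, {\em On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.
\bibitem{Mil} J.~Milnor, {\em Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.
\bibitem{Pom} Ch.~Pommerenke, {\em Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{RS} L.~Rempe and D.~Schleicher, {\em Bifurcations in the space of exponential maps}, Invent. Math. 175 (2009), 103--135.
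\bibitem{RiS} P.~J.~Rippon and G.~M.~Stallard, {\em Iteration of a class of hyperbolic meromorphic functions}, Proc. Amer. Math. Soc. 127 (1999), 3251--3258.
\bibitem{Sch} D.~Schleicher, {\em Hyperbolic components in exponential parameter space}, C. R. Acad. Sci. Paris, Ser. I 339 (2004), 223--228.
\end{thebibliography}

\end{document}
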